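\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\bbD{\mathbb D}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fn{\mathfrak n}
\newcommand\fq{\mathfrak q}
\newcommand\sfE{\mathsf E}
\newcommand\eps{\varepsilon}
\newcommand\dbar{\bar\partial}
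\newcommand\id{\mathrm{id}}
\newcommand\GL{\mathrm{GL}}

\title{On the classification of C-class equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of \v{C}ap, Doubrov and The, the ODE with vanishing generalized Wilczynski invariants form a C-class in the sense of \'E.~Cartan. In this article we determine these equations. For analytic scalar ODE of order at least four and analytic systems of order at least three, we construct a convergent normal form whose coefficients are free, and which is unique up to a finite-dimensional group. It follows that systems of $m\geq2$ equations of order $n+1$ in this class depend on $nm(m+1)$ functions of $m+1$ variables. We also deduce that a generic equation of the class has a complete set of first integrals among its differential invariants, so that it can indeed be solved without integration.

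For systems of any order at least two, we also solve the problem in the smooth category. The equations in question are locally exactly those produced by one explicit singular integral equation containing $m+1$ arbitrary functions. In particular, every smooth self-dual conformal structure of split signature is locally isomorphic to one of the global structures of LeBrun and Mason.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cE$ be an ODE of order $n+1$,
\begin{equation}\label{E:ODE}
u^{(n+1)}=f(t,u,u',\dots,u^{(n)}),
\end{equation}
for a function $u=(u^1,\dots,u^m)$. We work locally and up to contact transformations, which for $m\geq2$ are point transformations. In \cite{Car1938}, \'E.~Cartan drew attention to classes of equations whose differential invariants provide first integrals, and he called them C-classes. Invariants are computed by differentiation and algebra, so an equation with enough such first integrals is solved with no integration at all.

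Cartan's examples had order two and three. Bryant \cite{Bry1991} found a C-class of fourth order equations, and Grossman \cite{Gro2000} one of second order systems. All higher orders were treated by \v{C}ap, Doubrov and The \cite{CDT}. Their condition concerns the linearized equation.

\begin{defn}\label{D:flat}
The ODE \eqref{E:ODE} is \emph{Wilczynski-flat} if its linearization at every solution can locally be brought to the form $v^{(n+1)}=0$ by a transformation $(t,v)\mapsto(\lambda(t),\mu(t)v)$.
\end{defn}

By \cite{Wil1905,Sea1988,Dou2008}, this is equivalent to the vanishing of the generalized Wilczynski invariants, which is a system of nonlinear PDE for $f$. Suppose that
\begin{equation}\label{E:range}
m=1,\ n\geq3\qquad\text{or}\qquad m\geq2,\ n\geq2 .
\end{equation}
Then \cite[Theorem 4.2]{CDT} states that the canonical Cartan geometry of a Wilczynski-flat ODE descends to the local space $\cS$ of solutions. Its structure group there is the quotient $Q$ of $\GL_2\times\GL_m$ that acts effectively on $S^n\bbR^2\otimes\bbR^m$. Hence every $Q$-invariant function of the curvature and its derivatives is a first integral.

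This leaves two basic questions. Which are the equations of this C-class? And do the invariants of a generic one really suffice to solve it? The examples of \cite{CDT}, and the equations classified in \cite{KT2023}, have large symmetry algebras, and for them the invariants do not suffice. Our goal is to answer both questions.

Let us describe the normal form. For $m\geq2$ and $d\geq1$, let $\fn_d$ be the span of the vector fields
\begin{equation}\label{E:n-sys}
\begin{aligned}
&t^{-j}u^\alpha\partial_t, &&|\alpha|=d, &&1\leq j\leq nd-3,\\
&t^{-j}u^\alpha\partial_{u^a}, &&|\alpha|=d+1, &&1\leq j\leq nd-1,
\end{aligned}
\end{equation}
except that for $(n,d)=(2,1)$ we keep only the divergence-free fields in this span. For $m=1$, put $p=u'$ and let $\fn_d$ be the span of the contact vector fields with generating functions
\begin{equation}\label{E:n-sc}
t^{-j}(nu-tp)^\alpha p^\beta,\qquad \alpha+\beta=d+1,\quad 1\leq j\leq(n-1)d-2 .
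\end{equation}
We call a series $V=\sum_{d\geq1}V_d$ with $V_d\in\fn_d$ \emph{convergent} if the coefficients of $V_d$ are bounded by $C^d$ for some $C$. Let $\Psi_V$ be the map obtained by following the time-dependent field $\sum_d\eps^{d-1}V_d$ from $\eps=0$ to $\eps=1$. It is defined near the circle $|t|=1$ in the graph of the zero function. Consider the small holomorphic functions on $|t|\leq1$ whose graph is carried by $\Psi_V^{-1}$, near this circle, into the graph of a function that is holomorphic on $|t|\geq1$ and $O(t^n)$ at infinity. (For $m=1$, use graphs of $1$-jets.) We will see that these are the solutions of an ODE $\cE_V$, which we regard as a germ at the zero jet over $t=0$.

\begin{theorem}\label{T:normal}
Assume \eqref{E:range}. Then $V\mapsto\cE_V$ is a bijection from the set of all convergent series onto the set of equivalence classes of marked germs of holomorphic Wilczynski-flat ODE. Real series correspond to real-analytic ODE with real markings.
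\end{theorem}

A marking is a finite-dimensional choice, see \S\ref{S:trivial}. The markings of a germ form a principal homogeneous space of a subgroup $P\subset Q$ of dimension $m^2+2$. The dimension of $\fn_d$ is
\[
(nd-3)\tbinom{d+m-1}{m-1}+m(nd-1)\tbinom{d+m}{m-1}\quad\text{or}\quad(d+2)\big((n-1)d-2\big)
\]
for $m\geq2$ and $m=1$, respectively. Comparing leading terms in $d$, we see that Wilczynski-flat systems depend on $nm(m+1)$ functions of $m+1$ variables, and scalar equations on $2n-2$ functions of three variables.

\begin{theorem}\label{T:generic}
Assume \eqref{E:range}. There are an integer $k$ and a proper algebraic subset of $\fn_1\oplus\dots\oplus\fn_k$ with the following property. If $V$ is real and convergent and $(V_1,\dots,V_k)$ lies outside this subset, then $\cE_V$ has no nonzero infinitesimal symmetry. Moreover, it has $m(n+1)$ functionally independent first integrals that are rational functions of the Cartan curvature and its derivatives.
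\end{theorem}

Analytic continuation is essential for these results, while smooth Wilczynski-flat equations need not be analytic. For systems there is a second description, which covers all smooth equations. Let $h=(h_0,h'):\bbR\times\bbR^m\to\bbR\times\bbR^m$ be smooth, with
\[
h(t+2\pi,(-1)^nx)=\big(h_0(t,x),(-1)^nh'(t,x)\big).
\]
Let $q$ be an $\bbR^m$-valued trigonometric polynomial with frequencies $-\frac n2,-\frac n2+1,\dots,\frac n2$, and let $\cH$ be the Hilbert transform, $\cH e^{ik\tau}=-i\operatorname{sgn}(k)e^{ik\tau}$. Consider the equation
\begin{equation}\label{E:int}
\big(t(\tau),x(\tau)\big)=\big(\tau,q(\tau)\big)-\cH\big[h(t,x)\big](\tau)
\end{equation}
for curves with $t(\tau+2\pi)=t(\tau)+2\pi$ and $x(\tau+2\pi)=(-1)^nx(\tau)$.

\begin{theorem}\label{T:smooth}
Let $m\geq2$ and $n\geq1$.
\begin{enumerate}
\item If $h$ is sufficiently $C^\infty$-small on $|x|\leq2$, then \eqref{E:int} has a unique solution near $(\tau,q)$ for each $q$ with $\sup|q|<1$. These curves are the solutions of a Wilczynski-flat system $\cE_h$ of order $n+1$.
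\item Every smooth Wilczynski-flat system of $m$ equations of order $n+1$ is, near each of its points, equivalent to an open subset of some $\cE_h$. Here $h$ can be chosen arbitrarily $C^\infty$-small, with $x$ bounded on its support.
\end{enumerate}
\end{theorem}

So, for systems, \eqref{E:int} is the general solution of the Wilczynski conditions. It also shows that every germ extends to a Wilczynski-flat system all of whose solutions are closed curves.

\begin{cor}\label{C:smooth}\quad
\begin{enumerate}
\item For $m\geq2$, the right hand side of a smooth Wilczynski-flat system is locally a $C^\infty$-limit of right hand sides of real-analytic Wilczynski-flat systems.
\item Every germ of a smooth self-dual conformal structure of signature $(2,2)$ is isomorphic to a germ of one of the self-dual Zollfrei structures on $S^2\times S^2$ constructed in \cite{LM2007}.
\end{enumerate}
\end{cor}

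Let us compare this with earlier work. The link between such equations and rational curves goes back to Penrose \cite{Pen1976}, Hitchin \cite{Hit1982} and Bryant \cite{Bry1991}; see \cite{Dou2008,Kry2010} for higher orders. The count of $2n-2$ functions in the scalar case is due to Ferapontov and Kruglikov \cite{FK}, who proved it by the formal theory of PDE after it had been announced by Bryant. We are not aware of a count for systems of order at least three, nor of a normal form in any of the cases \eqref{E:range}. Normal forms for neighborhoods of rational curves in \emph{surfaces} were obtained in \cite{HK1992,Mis1993,FL2023}. From that setting we borrow the idea of producing charts from special families of curves. Rigidity results for equations whose linearizations are mutually equivalent but generic were recently proved in \cite{FrK2026}.

Equation \eqref{E:int} is a version of Bishop's equation for holomorphic discs \cite{Bis1965}. Part (1) of Theorem \ref{T:smooth} adapts the construction of LeBrun and Mason \cite{LM2007}, and related nonlinear Riemann--Hilbert problems appear in \cite{MS2006}. The main point is part (2), a nonlinear and local analogue of John's theorem on the ultrahyperbolic equation \cite{Joh1938}. The converse theorem in \cite{LM2007} assumes a compact manifold with closed null geodesics, whereas we assume nothing global. The proof requires a Newlander--Nirenberg theorem up to the edge of a wedge (compare \cite{HJ1989} for smooth boundaries). We obtain it by an iteration modelled on that of Dufresnoy \cite{Duf1979}.

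The article is organized as follows. In \S\ref{S:twistor} we extend a Wilczynski-flat ODE to a $\bbP^1$-bundle over its solution space and recall the twistor correspondence. Theorems \ref{T:normal} and \ref{T:generic} are proved in \S\ref{S:normal}. Smooth systems are treated in \S\ref{S:smooth}, which is independent of \S\ref{S:normal}. We do not obtain a description of the smooth scalar equations that are not analytic, see \S\ref{S:remark}.

\section{Wilczynski-flat ODE via twistor spaces}\label{S:twistor}

In this section $\cE$ is a smooth or holomorphic Wilczynski-flat ODE. We assume \eqref{E:range}, or else $m\geq2$ and $n=1$. We write $\bbP^1$ for the complex projective line.

\subsection{A coframe on the space of solutions}
View $\cE$ as a submanifold of the jet space $J^{n+1}$, with contact forms $\theta_0=du-u_1dt$ and $\theta_1=du_1-u_2dt$. The following is the description of the geometry on $\cS$ from \cite{Dou2008}.

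\begin{lemma}\label{L:coframe}
Locally there are a coframe $\omega_0,\dots,\omega_n$ on $\cS$ consisting of $m$-vector valued forms, a function $\lambda$ on $\cE$ that restricts to a coordinate on each solution, and a function $\mu:\cE\to\GL_m$, such that
\[
\mu\,\theta_0=\theta(\lambda):=\omega_0+\lambda\omega_1+\dots+\lambda^n\omega_n .
\]
\end{lemma}

\begin{proof}
A tangent vector $X$ to $\cS$ is a solution of the linearized equation, namely $t\mapsto\theta_0(X)$. The transformation in Definition \ref{D:flat} is the reduction to Laguerre--Forsyth form. It is found by solving ODE, so it can be chosen to depend smoothly (or holomorphically) on the solution. It identifies the tangent spaces of $\cS$ with the polynomials of degree at most $n$ in $\lambda$. The $\omega_k(X)$ are the coefficients.
\end{proof}

Thus $\cE$ is an open subset of the product of $\cS$ with the $\lambda$-line. Writing $\theta'=\partial_\lambda\theta$, the components of $\theta,\theta'$ span the same system as those of $\theta_0,\theta_1$.

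\subsection{Extension in the parameter}
For $m\geq2$, let $F$ be the vertical bundle of $\cE\to J^0$, and put $K_\lambda=\ker\theta(\lambda)$. For $m=1$, let $F$ be the vertical bundle of $\cE\to J^1$, and put $K_\lambda=\ker\theta(\lambda)\cap\ker\theta'(\lambda)$. In both cases
\begin{equation}\label{E:F}
F=\{X+c(X)\partial_\lambda:X\in K_\lambda\}
\end{equation}
for a linear form $c$ on $K_\lambda$. The spaces $K_\lambda$ make sense for all $\lambda\in\bbP^1$, as subspaces of the complexified tangent space if $\cE$ is real. Near $\lambda=\infty$ one uses $1/\lambda$ and the reversed coframe.

\begin{lemma}\label{L:Lax}
The distribution $F$ extends uniquely to an involutive complex distribution on $\cS\times\bbP^1$ of the form \eqref{E:F} that is holomorphic in $\lambda$. The form $c$ depends linearly on the structure functions of the coframe. If $\cE$ is real, then $F$ is real for real $\lambda$. If $m=1$, then $F$ is the Cauchy characteristic distribution of $\ker\theta$.
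\end{lemma}

\begin{proof}
We have $d\theta=d\lambda\wedge\theta'+d_\cS\theta$, and on $\cE$ we have $d\theta\equiv\mu\,dt\wedge\theta_1$ modulo $\theta$. For $m\geq2$ it follows that $d\theta$ vanishes on $F$, that is,
\[
c\wedge\theta'+d_\cS\theta=0\quad\text{on }K_\lambda .
\]
The $m\geq2$ components of $\theta'$ are independent on $K_\lambda$, so this equation has at most one solution $c$. For $m=1$, the fields in $F$ are Cauchy characteristics, so
\[
c(X)\theta'(Y)+d_\cS\theta(X,Y)=0\quad\text{for }X\in K_\lambda,\ Y\in\ker\theta(\lambda).
\]
Again there is at most one solution.

Over each point of $\cS$, we thus have an inhomogeneous linear equation given by an injective map of holomorphic vector bundles on $\bbP^1$. It is solvable for $\lambda$ in an interval. By the identity theorem it is solvable for all $\lambda$, and the solution is holomorphic. Involutivity and reality persist by the identity theorem as well.
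\end{proof}

\subsection{Twistor germs}
Let now $\cE$ be holomorphic. A \emph{twistor germ} $(Z,C,z_0)$ is the germ of a complex manifold $Z$ along a smooth rational curve $C$ with a point $z_0\in C$, subject to the following condition.
\begin{itemize}
\item For $m\geq2$, the normal bundle $N$ of $C$ is $\cO(n)^m$.
\item For $m=1$, $Z$ is a contact threefold, $C$ is Legendrian, and the quotient $L$ of $TZ|_C$ by the contact distribution is $\cO(n)$.
\end{itemize}
For $m=1$, all maps, vector fields and deformations of $C$ are understood to respect the contact structure. The following is known in various forms, see \cite{Bry1991,Dou2008,Kry2010}.

\begin{prop}\label{P:twistor}
Equivalence classes of germs of holomorphic Wilczynski-flat ODE are in bijection with isomorphism classes of twistor germs. Infinitesimal symmetries of the ODE extend to vector fields on a neighborhood of $C$.
\end{prop}

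\begin{proof}
Given a twistor germ, the deformations of $C$ form a manifold with tangent space $H^0(N)$, respectively $H^0(L)$, by \cite{Kod1962}, respectively \cite{Mer1997}. Nearby curves satisfy the same condition as $C$. In (Darboux) coordinates at $z_0$, the curves are graphs that are parametrized by their $n$-jets. So they are the solutions of an ODE of order $n+1$. The solutions of its linearizations are the sections of $\cO(n)^m$, whence it is Wilczynski-flat.

Conversely, let $s_0\in\cS$ be the solution through the base point of $\cE$. Choose a smooth submanifold $Z\subset\cS\times\bbP^1$ that contains $C=\{s_0\}\times\bbP^1$ and is complementary to $F$. Near $C$, projection along the leaves of $F$ is a submersion onto $Z$, and there is a unique complex structure on $Z$ that makes it holomorphic. For $m=1$, the distribution $\ker\theta$ descends to a contact structure. The form $\theta(\lambda)$ identifies $N$, respectively $L$, with $\cO(n)^m$, and $T_{s_0}\cS$ with its space of sections. So the images of the curves $\{s\}\times\bbP^1$ are all the deformations of $C$. Near the base point, the projection to $Z$ has the same fibers as the projection of $\cE$ to $J^0$, respectively $J^1$. Hence we recover $\cE$. If $\cE$ came from a twistor germ, then $F$ is the vertical bundle of the evaluation map of its family of curves, by uniqueness in Lemma \ref{L:Lax}. So we recover the twistor germ too.

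Finally, an equivalence of ODE induces a map of solution spaces. Its differential matches open arcs of the embedded curves $\lambda\mapsto\ker\theta(\lambda)$, hence the whole curves. It therefore lifts to $\cS\times\bbP^1$, preserves $F$ and descends to $Z$. The same applies to local flows of symmetries.
\end{proof}

\section{Normalization conditions and normal forms}\label{S:normal}

Throughout this section we assume \eqref{E:range}.

\subsection{The trivial ODE}\label{S:trivial}
The twistor space $Z_0$ of $u^{(n+1)}=0$ is the total space of $\cO(n)^m$ for $m\geq2$, and that of $J^1\cO(n)$ for $m=1$. It carries the involution $\iota$ induced by $(t,u)\mapsto(1/t,u/t^n)$. Introduce fiber coordinates $e$ and an integer $l\geq2$ by
\[
e=u,\ \ l=n\quad(m\geq2),\qquad e=(e_1,e_2)=(nu-tp,\,p),\ \ l=n-1\quad(m=1).
\]
Then $\iota(t,e)=(1/t,e/t^l)$, followed for $m=1$ by the exchange of $e_1$ and $e_2$. So $Z_0$ is a sum of copies of $\cO(l)$ in both cases. For $m=1$ we have
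\begin{equation}\label{E:contact}
n(du-p\,dt)=de_1+t\,de_2-(n-1)e_2\,de_0,\qquad e_0:=t .
\end{equation}
Rewriting the usual formula, the contact field with generating function $H(t,e)$ is
\begin{equation}\label{E:XH}
\begin{split}
X_H={}&(tH_{e_1}-H_{e_2})\partial_t+\big(nH-(n-1)e_2H_{e_2}-tH_t\big)\partial_{e_1}\\
&+\big(H_t+(n-1)e_2H_{e_1}\big)\partial_{e_2}.
\end{split}
\end{equation}

Let $\sfE$ be the Euler field of the vector bundle $Z_0$. For $d\geq-1$, the vector fields $X$ with $[\sfE,X]=dX$ are the sections of a vector bundle $\cT_d$ over $\bbP^1$. (For $m=1$, we identify them with their generating functions, which have degree $d+1$ in $e$.) We have $H^1(\cT_0)=0$, while
\[
\fa=H^0(\cT_{-1})=S^n\bbC^2\otimes\bbC^m,\qquad\fq=H^0(\cT_0)=\mathfrak{sl}_2\times\mathfrak{gl}_m .
\]
Their sum $\fg$ is the symmetry algebra of the trivial ODE.

A \emph{marking} of a twistor germ, or of the corresponding ODE, is an isomorphism of $(C,N)$, respectively $(C,L)$, with $(\bbP^1,\cO(n)^m)$ that sends $z_0$ to $0$. The group $Q$ is the automorphism group of this pair. Hence the stabilizer $P\subset Q$ of $0$ acts simply transitively on the markings. It is the structure group of the canonical Cartan geometry on $\cE$ from \cite{CDT}.

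\subsection{The normalization condition}
Put $U_0=\bbP^1\setminus\{\infty\}$ and $U_\infty=\bbP^1\setminus\{0\}$. Let $\Gamma_d^0$, $\Gamma_d^\infty$ and $\Gamma_d$ be the spaces of holomorphic sections of $\cT_d$ over $U_0$, $U_\infty$ and $U_0\cap U_\infty$.

\begin{lemma}\label{L:split}
For $d\geq1$ we have $\Gamma_d=\Gamma_d^0\oplus\fn_d\oplus\Gamma_d^\infty$. In particular, $H^0(\cT_d)=0$ and $H^1(\cT_d)\cong\fn_d$.
\end{lemma}

\begin{proof}
We use Laurent expansions in $t$. The space $\Gamma_d^0$ consists of the series without negative powers.

For $m=1$, a generating function $H$ is regular at infinity if and only if $H/t^n$ is a regular function of $1/t$ and $e/t^{n-1}$. So $\Gamma_d^\infty$ consists of the series in the $t^je^\alpha$ with $j\leq1-(n-1)d$. This bound is negative, and the remaining exponents are those in \eqref{E:n-sc}.

For $m\geq2$, the space $\Gamma_d^\infty$ consists of the series in
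\[
t^ju^\alpha\partial_{u^a}\ \ (j\leq-nd)\qquad\text{and}\qquad t^ju^\alpha(\partial_t+nt^{-1}\sfE)\ \ (j\leq2-nd).
\]
If $nd\geq3$, we first decompose the $\partial_t$-component of a given field and then the vertical remainder. Both steps are uniquely possible, by \eqref{E:n-sys}. If $nd=2$, the exponent $j=0$ occurs in the $\partial_t$-components of both $\Gamma_1^0$ and $\Gamma_1^\infty$. The corresponding differences are the multiples of the fields $t^{-1}u^a\sfE$. Since $u^a\sfE$ has divergence $(m+1)u^a$, these span a complement to the divergence-free fields in \eqref{E:n-sys}.
\end{proof}

For any series $V$, convergent or not, $\Psi_V$ is defined as a formal power series in $e$ whose coefficients are Laurent polynomials in $t$. Its part of degree $d$ is $V_d/d$ plus terms that depend on $V_1,\dots,V_{d-1}$. Conjugation by the dilation $e\mapsto\eps e$ turns the flow at time $1$ into the flow at time $\eps$. Differentiating at $\eps=1$ gives
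\begin{equation}\label{E:Euler}
(\Psi_V)_*\sfE=\sfE+V .
\end{equation}
The exponents of $t$ in $V_d$ are $O(d)$. So, by the Cauchy estimates, $V$ is convergent if and only if it defines a holomorphic field near the circle $|t|=1$, $e=0$. By \eqref{E:Euler}, this holds if and only if $\Psi_V$ converges there. In that case, gluing neighborhoods of the discs $|t|\leq1$ and $|t|\geq1$ in $Z_0$ by $\Psi_V$ gives a marked twistor germ $Z_V$. Its ODE is $\cE_V$.

The reason for our choice of the complements $\fn_d$ is the following property. The symbol $O(1/t)$ refers to each coefficient of a power series in $e$.

\begin{lemma}\label{L:asympt}
The maps $\Psi_V^{\pm1}$ and $\iota\circ\Psi_V^{\pm1}\circ\iota$ have the form
\begin{equation}\label{E:asympt}
(t,e)\mapsto\big(t+\phi(e)+O(1/t),\ e+O(1/t)\big),
\end{equation}
where $\phi(0)=0$, and $\phi=0$ if $m\geq2$.
\end{lemma}

\begin{proof}
These maps form a group. Its Lie algebra consists of the fields of positive degree whose $e$-component is $O(1/t)$ and whose $t$-component is $O(1)$ for $m=1$, and $O(1/t)$ for $m\geq2$. It suffices to check that $\fn_d$ and $\iota_*\fn_d$ lie in this Lie algebra.

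For $m=1$ and $\fn_d$, this follows from \eqref{E:XH}. Moreover $\iota_*\fn_d=\fn_d$, because $\iota$ replaces $j$ in \eqref{E:n-sc} by $(n-1)d-1-j$.

For $m\geq2$ and $\fn_d$, it is evident. Write a field of $\fn_d$ as $A\partial_t+B\partial_u$, and expand it in $t$ and $v=u/t^n$. By \eqref{E:n-sys}, $A=O(t^3)$ and $B=O(t^{n+1})$ as $t\to0$. So the derivatives $-A/t^2$ of $1/t$ and $B/t^n-nvA/t$ of $v$ are both $O(t)$. This is the claim for $\iota_*\fn_d$.
\end{proof}

\subsection{Formal normal form and convergence}
Let $Z$ be a marked twistor germ. A \emph{formal chart} over an open set $U\subset\bbP^1$ is an isomorphism from the formal neighborhood of $U$ in $Z_0$ to that of $U$ in $Z$ which is compatible with the marking.

\begin{prop}\label{P:formal}
There are unique formal charts $\alpha_0$ over $U_0$ and $\alpha_\infty$ over $U_\infty$, and a unique series $V$, such that $\alpha_0^{-1}\circ\alpha_\infty=\Psi_V$.
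\end{prop}

\begin{proof}
Formal charts exist locally, by the choice of adapted (Darboux) coordinates. Two of them differ by an automorphism of positive degree. The sheaf of these automorphisms is filtered, with graded pieces $\cT_d$, $d\geq1$. Since $H^1(U_0,\cT_d)=H^1(U_\infty,\cT_d)=0$, formal charts exist over $U_0$ and over $U_\infty$.

Suppose that their transition map agrees with $\Psi_{V_1+\dots+V_{d-1}}$ in degrees less than $d$. Composing the charts with $\exp X^0$ and $\exp X^\infty$, where $X^0\in\Gamma_d^0$ and $X^\infty\in\Gamma_d^\infty$, adds $X^\infty-X^0$ to the part of degree $d$. By Lemma \ref{L:split}, there is exactly one choice of $X^0$, $X^\infty$ and $V_d$ that gives agreement with $\Psi_{V_1+\dots+V_d}$ in degree $d$. Existence and uniqueness follow by induction.
\end{proof}

\begin{prop}\label{P:conv}
The charts $\alpha_0$ and $\alpha_\infty$ converge near every compact subset of $U_0$ and $U_\infty$, respectively.
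\end{prop}

\begin{proof}
By the symmetry in Lemma \ref{L:asympt}, it suffices to treat $\alpha_0$. Write $\Psi_V^{-1}$ in the form \eqref{E:asympt}, and put
\[
\gamma_e(t)=\alpha_0\big(t-\phi(e),e\big).
\]
The chart $\alpha_\infty$ provides formal coordinates $(\tilde t,\tilde e)=(1/t,e/t^l)$ at $\infty\in C$. By \eqref{E:asympt},
\begin{equation}\label{E:jets}
\tilde t\circ\gamma_e=t^{-1}+O(t^{-3}),\qquad\tilde e\circ\gamma_e=e\,t^{-l}+O(t^{-l-1}).
\end{equation}
So $\gamma_e$ extends across $t=\infty$. It is a formal deformation, with parameter $e$, of the inclusion $\gamma_0:\bbP^1\to Z$. Replace $(\tilde t,\tilde e)$ by \emph{convergent} coordinates that have the same Taylor expansion at the point $\infty\in C$ up to order $l+3$. Then \eqref{E:jets} remains true.

The bundle $\gamma_0^*TZ$ is an extension of a sum of copies of $\cO(l)$ by $\cO(2)$. Its first cohomology vanishes, so the space of holomorphic maps $\bbP^1\to Z$ is a complex manifold near $\gamma_0$, with tangent space $H^0(\gamma_0^*TZ)$. Assign to a map $\gamma$ the $2$-jet of $\tilde t\circ\gamma$ and the $l$-jet of $\tilde e\circ\gamma$ at $\infty$. Source and target of this assignment have the same dimension, and its differential at $\gamma_0$ is injective. Indeed, the normal part of a section in its kernel vanishes to order $l+1$ at $\infty$, so it is zero. The section is then a vector field on $\bbP^1$ with a triple zero, so it is zero too.

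Thus these jets are local coordinates on the space of maps. By \eqref{E:jets}, they are affine functions of $e$ along $\gamma_e$. Hence $\gamma_e$ is the Taylor series of a holomorphic family of maps. For $m\geq2$ we have $\phi=0$, and we are done.

For $m=1$, it remains to show that $\phi$ converges. The map $(\hat t,e)\mapsto\gamma_e(\hat t)$ is a convergent coordinate system near $0\in C$, and the coordinate $t$ of $\alpha_0$ is $\hat t-\phi(e)$. Let $\vartheta$ be a convergent contact form. Since $\alpha_0$ is a contact map, \eqref{E:contact} gives
\[
de_1+\hat t\,de_2-(n-1)e_2\,d\hat t-\big(\phi\,de_2-(n-1)e_2\,d\phi\big)=\kappa\,\vartheta
\]
for a formal power series $\kappa$. The coefficient of $d\hat t$ shows that $\kappa$ is a quotient of two convergent series, so it converges. The coefficient of $de_2$ then shows that $\phi-(n-1)e_2\,\partial\phi/\partial e_2$ converges. This operator multiplies $e_1^\alpha e_2^\beta$ by $1-(n-1)\beta$, which is a nonzero integer because $n\geq3$. Hence $\phi$ converges.
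\end{proof}

\begin{proof}[Proof of Theorem \ref{T:normal}]
By Propositions \ref{P:formal} and \ref{P:conv}, a marked twistor germ is isomorphic to $Z_V$ for exactly one convergent series $V$. Now apply Proposition \ref{P:twistor}. The spaces $\fn_d$ are defined over $\bbR$, so complex conjugation of the marked ODE conjugates $V$. The last statement thus follows from uniqueness.
\end{proof}

\subsection{Generic equations}
We first need a rank estimate.

\begin{lemma}\label{L:rank}
If $d$ is sufficiently large, the following maps have rank greater than $\dim\fg$:
\begin{enumerate}
\item $\operatorname{ad}\xi:H^1(\cT_{d+1})\to H^1(\cT_d)$ for all nonzero $\xi\in\fa$;
\item $\operatorname{ad}\xi:H^1(\cT_d)\to H^1(\cT_d)$ for all nonzero $\xi\in\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\xi$ is a translation along the fibers of $Z_0$. So $\operatorname{ad}\xi:\cT_{d+1}\to\cT_d$ is a map of vector bundles, and it is onto wherever $\xi\neq0$. Its cokernel is a torsion sheaf, so it is onto on $H^1$. Finally, $\dim H^1(\cT_d)\to\infty$.

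(2) The $\fq$-module $H^1(\cT_d)$ has a subquotient $S^k\bbC^2\otimes R$, where $R$ is a faithful $\mathfrak{gl}_m$-module and $k\to\infty$ as $d\to\infty$. For $m\geq2$, the $\partial_t$-component gives the quotient $S^{nd-4}\bbC^2\otimes S^d(\bbC^m)^*$. For $m=1$, we have
\[
H^1(\cT_d)=S^{(n-1)d-3}\bbC^2\otimes S^{d+1}\bbC^2,
\]
on which $\sfE$ acts by $d$, and we take the Cartan product. Write $\xi=(Y,B)\in\mathfrak{sl}_2\times\mathfrak{gl}_m$. If $Y\neq0$, then $Y$ has a cyclic vector in $S^k\bbC^2$. So the kernel of $\xi$ has dimension at most $\dim R$, and the rank is at least $k$. If $Y=0$, the rank is at least $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
A symmetry of $\cE_V$ is a vector field on $Z_V$. In the two charts it is a pair of series $X^0=\sum_{d\geq-1}X_d^0$ and $X^\infty=\sum_{d\geq-1}X_d^\infty$ with $X^0=(\Psi_V)_*X^\infty$. We solve this equation degree by degree.

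In degree $-1$ it says that $X_{-1}^0=X_{-1}^\infty=\xi_{-1}\in\fa$. In degree $0$ it is solvable since $H^1(\cT_0)=0$. After fixing a linear solution operator, the solutions are parametrized by $\xi_0\in\fq$. In degree $d\geq1$, Lemma \ref{L:split} determines $X_d^0$ and $X_d^\infty$, and it leaves an obstruction $o_d\in H^1(\cT_d)$ that has to vanish. All these quantities are linear in $\xi=\xi_{-1}+\xi_0\in\fg$ and polynomial in $V_1,\dots,V_{d+1}$. In particular, a nonzero symmetry has $\xi\neq0$.

If $\xi_{-1}\neq0$, then up to sign $o_d$ is the class of $[\xi_{-1},V_{d+1}]/(d+1)$ plus terms independent of $V_{d+1}$. If $\xi_{-1}=0$, then up to sign it is the class of $[\xi_0,V_d]/d$ plus terms that involve only $V_1,\dots,V_{d-1}$. Fix $d$ as in Lemma \ref{L:rank} and put $k=d+1$. For each $\xi\neq0$, the equation $o_d=0$ defines a subset of $\fn_1\oplus\dots\oplus\fn_k$ of codimension greater than $\dim\fg$. The union of these subsets is constructible and has positive codimension. Outside its Zariski closure, there is no nonzero symmetry.

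Let $V$ be real and outside this closure, and let $\cG\to\cS$ be the Cartan geometry provided by \cite[Theorem 4.2]{CDT}. Its curvature function and the derivatives up to order $j$ form a $Q$-equivariant map $\kappa^j$ from $\cG$ to a rational representation of $Q$. The geometry is analytic. So for large $j$, every vector in the kernel of $d\kappa^j$ at a given point extends to a local infinitesimal automorphism \cite{Mel2011}, hence to a symmetry of $\cE_V$. Therefore $\kappa^j$ is an immersion near the base point.

By Rosenlicht's theorem \cite{Ros1956}, the rational $Q$-invariants on the Zariski closure of $\kappa^j(\cG)$ separate generic orbits. At a generic point, the common kernel of their differentials is thus the tangent space of the orbit. Their pullbacks are functions on a dense open subset of $\cS$. Since $\kappa^j$ is an equivariant immersion, $\dim\cS=m(n+1)$ of them are independent.
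\end{proof}

\subsection{Examples}

\begin{example}
Let $m\geq2$ and $V=t^{1-n}(u^1)^2\partial_{u^m}\in\fn_1$, so that $\Psi_V$ is a shear. For a solution of $\cE_V$, the components $u^1,\dots,u^{m-1}$ are polynomials of degree at most $n$. If $a$ is the coefficient of $t^n$ in $u^1$, then the same is true for $u^m-a^2t^{n+1}$. Up to scale, $\cE_V$ is therefore the system with $(u^m)^{(n+1)}=\big((u^1)^{(n)}\big)^2$ and all other right hand sides zero. This is the last example of \cite[\S4.3]{CDT}.
\end{example}

\begin{example}
For scalar equations of order four, we get $\fn_1=0$ and $H^1(\cT_2)=\bbC^2\otimes S^3\bbC^2=S^2\bbC^2\oplus S^4\bbC^2$. This agrees with \cite{Bry1991}, where the connection on $\cS$ is shown to be torsion-free with curvature in this module.
\end{example}

\section{Smooth systems and holomorphic discs}\label{S:smooth}

In this section $m\geq2$ and $n\geq1$. We use coordinates $(\zeta,u)$ on $\bbC\times\bbC^m$, and $\bbD$ denotes the open unit disc.

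\subsection{The integral equation}\label{S:int}
Write $\zeta=e^{iz}$ and $u=e^{inz/2}w$. For small $h$, the equation $(z,w)=(t,x)+ih(t,x)$ defines a totally real submanifold $\Sigma_h\subset\bbC^{m+1}$. In particular,
\[
\Sigma_0=\{|\zeta|=1,\ u=\zeta^n\bar u\}.
\]
Consider a loop $\tau\mapsto(t(\tau),x(\tau))$ in $\Sigma_h$ that is close to a loop $(\tau,q(\tau))$. It bounds a holomorphic disc whose first component vanishes at the center if and only if $z-\tau$ has no negative frequencies and $w$ has no frequencies below $-n/2$. After a translation of $\tau$, this is exactly \eqref{E:int} for some $q$. Up to M\"obius reparametrization, the solutions of \eqref{E:int} are thus the boundaries of the holomorphic discs attached to $\Sigma_h$ that are close to the discs
\begin{equation}\label{E:model}
\zeta\mapsto\big(\zeta,\,a(\zeta)\big),\qquad a(\zeta)=\textstyle\sum_{k=0}^na_k\zeta^k,\quad\bar a_k=a_{n-k}\in\bbC^m .
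\end{equation}

\begin{proof}[Proof of Theorem \ref{T:smooth}(1)]
For small $h$, the right hand side of \eqref{E:int} is a contraction of a ball in a H\"older space. By the implicit function theorem, its fixed point depends smoothly on $q$ and on a constant added to the first component. A translation of $\tau$ amounts to a change of these parameters. So the solution is jointly smooth in $(\tau,q)$. The same argument shows that it depends continuously on $h$ in the $C^\infty$ topology, and that it is real-analytic if $h$ is.

For $h=0$ the curves are $x=q(t)$, and they are parametrized by their $n$-jets at any point. This persists for small $h$, so the curves are the solutions of an ODE $\cE_h$ of order $n+1$.

Fix a solution and its disc. The normal bundle of the disc has a real subbundle along the boundary, namely the normal bundle of the solution in $\Sigma_h$. For $h=0$, all partial indices of this pair equal $n$, and this condition is stable under small perturbations (see \cite{Glo1994}). So the subbundle is $e^{in\tau/2}\bbR^m$ in a suitable holomorphic frame. The holomorphic sections with boundary values in it are then the polynomials in \eqref{E:model}. The derivatives of the disc with respect to $q$ give $m(n+1)$ independent sections of this kind, hence span all of them. Thus the solutions of the linearized equation are polynomials of degree at most $n$ in $\tan(\tau/2)$, up to a matrix factor.
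\end{proof}

\subsection{A complex structure on a wedge}\label{S:wedge}
The map $\beta(b,\zeta)=(\zeta,b+\bar b\zeta^n)$ is a diffeomorphism $\bbC^m\times\bbD\to\bbD\times\bbC^m$, with inverse given by
\[
b=(u-\zeta^n\bar u)/(1-|\zeta|^{2n}).
\]
The set $\cW_R=\beta(\{|b|<R\}\times\bbD)$ is a wedge whose edge lies in $\Sigma_0$. Fix $R$ and let $J_0$ be the standard complex structure.

Let $\cE$ be a smooth Wilczynski-flat system. After a Cayley transformation $\lambda\mapsto\zeta$, Lemmas \ref{L:coframe} and \ref{L:Lax} give $\theta(\zeta)=\sum\zeta^k\omega_k$ with $\bar\omega_k=\omega_{n-k}$, and $F$ is real along $|\zeta|=1$. The complex distribution
\[
\cD=F\oplus\bbC\,\partial_{\bar\zeta}
\]
on $\cS\times\bar\bbD$ is involutive of corank $m+1$. Choose coordinates $a=(a_k)$ on $\cS$ as in \eqref{E:model}, centered at the given solution, with $\omega_k=da_k$ at the origin.

Pull everything back by $a\mapsto\eps a$, and divide the coframe by $\eps$. On any fixed ball we obtain distributions $F^\eps$ and $\cD^\eps$ that depend smoothly on $\eps\in[0,\eps_0]$. By Lemma \ref{L:Lax}, $c=0$ for $\eps=0$. So $\cD^0$ is the kernel of the differential of $\Phi^0(a,\zeta)=(\zeta,a(\zeta))$.

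Twice we will use the following remark. Suppose that a real foliation depends smoothly on $\eps$, and that for $\eps=0$ its leaves are affine subspaces, each meeting a fixed transversal once. Then on a given compact set, the projection along the leaves onto the transversal is defined for small $\eps$ and is smooth in $\eps$.

First apply this to $F^\eps$ on $|\zeta|=1$. The transversal is the copy of $\Sigma_0$ given by $a_0=\bar a_n=u/2$, with the other $a_k$ zero. We get submersions $\pi^\eps$ to $\Sigma_0$ with vertical bundle $F^\eps$ and with $\pi^0=\Phi^0$. Near the base point, $\pi^\eps$ is the projection $\cE\to J^0$ in suitable coordinates. So the curves $\pi^\eps(a,\cdot)$ are the solutions of $\cE$.

By Borel's lemma, extend $\pi^\eps$ to $\bbC^{m+1}$-valued maps $\Phi^\eps=(T,U)$ on $|\zeta|\leq1$ such that $\partial_{\bar\zeta}\Phi^\eps$ vanishes to infinite order on $|\zeta|=1$. We do this smoothly in $\eps$ and with the given $\Phi^0$. Let $X$ be a section of $F^\eps$ that is holomorphic in $\zeta$. Then $X\Phi^\eps$ vanishes on $|\zeta|=1$, and its $\bar\zeta$-derivative vanishes there to infinite order. Hence so does $X\Phi^\eps$. Consequently
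\begin{equation}\label{E:approx}
d\Phi^\eps=\vartheta^\eps+\eps\,\eta^\eps ,
\end{equation}
where the components of $\vartheta^\eps$ form a basis of the annihilator of $\cD^\eps$, and $\eta^\eps$ is smooth in all variables and vanishes to infinite order on $|\zeta|=1$.

Let $\cS_0\cong\bbC^m$ be the subspace $a_0=\bar a_n=b$, with the other $a_k$ zero. On $\cS_0\times\bar\bbD$ we have $\Phi^\eps=\beta\circ\chi^\eps$, where
\[
\chi^\eps=\Big(\frac{U-T^n\bar U}{1-|T|^{2n}},\ T\Big).
\]
Numerator and denominator vanish on the boundary, the latter to first order exactly. So $\chi^\eps$ is smooth up to the boundary and in $\eps$, and $\chi^0=\id$. For small $\eps$, the map $\Phi^\eps$ is therefore a diffeomorphism from an open subset of $\cS_0\times\bbD$ onto $\cW_R$.

The derivatives of $\beta^{-1}$ on $\cW_R$ grow at most like powers of $1/(1-|\zeta|)$. By \eqref{E:approx}, the push-forwards of the components of $\vartheta^\eps$ are thus the $(1,0)$-forms of an almost complex structure $J^\eps$ on $\cW_R$ with
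\begin{equation}\label{E:flatJ}
|D^k(J^\eps-J_0)|\leq C_{k,N}\,\eps\,(1-|\zeta|)^N\qquad\text{for all }k,N .
\end{equation}
It is integrable, because $\cD^\eps$ is involutive.

\subsection{Holomorphic coordinates up to the edge}

\begin{prop}\label{P:edge}
There are $R>r>0$, depending only on $n$, with the following property. Let $J^\eps$ be integrable complex structures on $\cW_R$ satisfying \eqref{E:flatJ}. Then for small $\eps$ there are smooth maps $g^\eps:\bbC^{m+1}\to\bbC^{m+1}$ that are holomorphic on $(\cW_r,J^\eps)$, equal the identity outside a fixed compact set, and satisfy $g^\eps-\id=O(\eps)$ in every $C^k$-norm.
\end{prop}

\begin{proof}
We write $J=J^\eps$. The symbol $O(\eps\delta^\infty)$ means that the derivatives of order $k$ are bounded by $C_{k,N}\,\eps\delta^N$ for all $k,N$. No constant depends on $\eps$ or $\delta$.

\emph{Step 1: Stein domains.} Put $s=\operatorname{Im}z=-\log|\zeta|$ and $y=\operatorname{Im}w$. The latter is defined up to sign, and we use it only where $s<1$. For $A\geq10e^{n/2}$, $2\leq c\leq4$ and $0\leq\delta\leq1$, let $\Omega(A,c,\delta)$ be the set on which $\psi_1=|\zeta|^2+|u|^2-c<0$ and, where $s<1$,
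\[
\rho:=s+\delta>0\qquad\text{and}\qquad\psi_2=|y|^2/\rho-A^2\rho+\rho^2<0 .
\]
For $\frac12\leq s\leq1$, the inequality $\psi_1<0$ implies $\psi_2<-1$. So the last condition matters only near the edge, where it reads $|y|<\rho\sqrt{A^2-\rho}$.

The real Hessian of $\psi_2$ in $(s,y)$ is
\[
2\,|dy-(y/\rho)\,ds|^2/\rho+2\,ds^2,
\]
which is uniformly positive on the domain. Since $(s,y)$ are the imaginary parts of holomorphic coordinates, $\psi_2$ is uniformly strictly plurisubharmonic for $J_0$. So are $\psi_1$ and $\psi_3=s+s^2+|y|^2$. The first and second derivatives of $\psi_2$ are $O(1)$ and $O(1/\rho)$. Hence all three functions remain strictly plurisubharmonic for any integrable $J'$ with $J'-J_0=O(\eps\min(\rho,1)^\infty)$, if $\eps$ is small.

Let $\Omega$ be $\Omega(A,c,\delta)$ or its intersection with a set $\{\psi_3<\text{const}\}$ on which $s<\frac12$. The maximum of a large constant and the functions $-\log(-\psi)$, where $\psi$ runs over the defining functions, is a plurisubharmonic exhaustion. So $(\Omega,J')$ is Stein. The K\"ahler metric $i\partial\dbar\psi_1$ is uniformly close to the Euclidean one, with bounded curvature. Apply H\"ormander's theorem \cite[Chapter VIII, \S6]{Dem} with a fixed multiple of $\psi_1$ as weight. For every $\dbar$-closed $(0,1)$-form $\sigma$ in $L^2$, we get a function $v$ with
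\begin{equation}\label{E:Horm}
\dbar v=\sigma,\qquad\|v\|_{L^2(\Omega)}\leq C\|\sigma\|_{L^2(\Omega)} .
\end{equation}
Moreover, at a point whose distance from the complement of $\Omega$ is at least $\delta'\leq1$, interior elliptic estimates give
\begin{equation}\label{E:ell}
|D^kv|\leq C_k\,(\delta')^{-M_k}\big(\|v\|_{L^2(\Omega)}+\|\dbar v\|_{C^{k+1}(\Omega)}\big)
\end{equation}
for every smooth function $v$, with suitable exponents $M_k$.

Fix $A=10e^{n/2}$, and put $\Omega_\delta=\Omega(A,2+\delta,\delta)$ and $\Omega^*=\Omega(4A,4,0)$. The distance from $\Omega_{\delta/2}$ to the complement of $\Omega_\delta$ is at least a constant times $\delta$. For $0<s<1$ we have $|u-\zeta^n\bar u|\leq(1-|\zeta|^n)|u|+2|y|$, and $|y|\leq2|b|\sinh(ns/2)$ at the point $\beta(b,\zeta)$. Hence we can choose $R$ and $r$ such that $\Omega^*\subset\cW_R$ and $\cW_r\subset\Omega_0$.

\emph{Step 2: approximate extension across the edge.} Let $\delta>0$ be small. On $\Omega^*\cap\{\psi_3<6\delta\}$ we have $0<s<6\delta$, so $\dbar_J\,\id=O(\eps\delta^\infty)$. Solve $\dbar_Jv=\dbar_J\,\id$ there by \eqref{E:Horm}. On the shell $\Omega_\delta\cap\{\delta\leq s\leq3\delta\}$ we have $|y|\leq2As$. So the distance from the shell to the complement of that domain is at least a constant times $\delta$. By \eqref{E:ell}, $v=O(\eps\delta^\infty)$ on the shell.

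Choose a smooth function $\chi$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. On $\Omega_\delta$ define
\[
J_\delta=\big(\id-\chi(s/\delta)\,v\big)^*J_0\quad\text{for }s<3\delta,\qquad J_\delta=J\quad\text{for }s>2\delta .
\]
The two definitions agree on the overlap, since $\id-v$ is $J$-holomorphic. Thus $J_\delta$ is an \emph{integrable} structure on all of $\Omega_\delta$, which is a neighborhood of the closure of $\Omega_0$. It equals $J_0$ for $s\leq\delta$, and it satisfies the hypothesis of Step 1. Furthermore,
\begin{equation}\label{E:Jdiff}
J_{\delta/2}-J_\delta=O(\eps\delta^\infty)\quad\text{on }\Omega_{\delta/2}.
\end{equation}
Indeed, the two structures agree for $s>2\delta$, and elsewhere both are $J_0+O(\eps\delta^\infty)$.

\emph{Step 3: iteration.} Fix a small $\delta_0$. Put $\delta_j=2^{-j}\delta_0$ and $\Omega^j=\Omega_{\delta_j}$, and let $\dbar_j$ be the operator of $J_{\delta_j}$. By \eqref{E:Horm} and \eqref{E:ell}, there is a map $g_0$ on $\Omega^0$ with $\dbar_0g_0=0$, such that $g_0-\id$ is $O(\eps)$ in $L^2(\Omega^0)$ and in every $C^k(\Omega^1)$.

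Suppose that $\dbar_jg_j=0$ on $\Omega^j$, and let $L_j$ be the $L^2$-norm of $g_j$. By \eqref{E:ell} and \eqref{E:Jdiff},
\[
\dbar_{j+1}g_j=(\dbar_{j+1}-\dbar_j)g_j=L_j\cdot O(\eps\delta_j^\infty)\quad\text{on }\Omega^{j+1}.
\]
Solve $\dbar_{j+1}v_j=\dbar_{j+1}g_j$ on $\Omega^{j+1}$ by \eqref{E:Horm}, and put $g_{j+1}=g_j-v_j$. Then $L_{j+1}\leq(1+C\delta_j)L_j$, so the $L_j$ are bounded. By \eqref{E:ell}, $v_j=O(\eps\delta_j^\infty)$ on $\Omega^{j+2}$.

Choose cutoff functions $\chi_j$ that are supported in $\Omega^{j+2}$ and equal $1$ on $\Omega^{j+3}$, with derivatives of order $k$ bounded by $C_k\delta_j^{-k}$. The series
\[
g^\eps=\id+\chi_0(g_0-\id)-\textstyle\sum_{j\geq0}\chi_jv_j
\]
converges in $C^\infty(\bbC^{m+1})$, and $g^\eps-\id=O(\eps)$. On $\Omega_0$ we have $g^\eps=\lim g_j$. Near each point of $\Omega_0$ we have $J_{\delta_j}=J$ for large $j$. So $g^\eps$ is $J$-holomorphic on $\Omega_0\supset\cW_r$.
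\end{proof}

\subsection{Smooth Wilczynski-flat systems come from discs}

\begin{proof}[Proof of Theorem \ref{T:smooth}(2)]
We continue with the notation of \S\ref{S:wedge}, with $R$ and $g^\eps$ as in Proposition \ref{P:edge}. For small $\eps$ we have $g^\eps(\Sigma_0)=\Sigma_h$, where $h=O(\eps)$ in every $C^k$-norm and $x$ is bounded on the support of $h$. We have to show that $g^\eps$ maps the solutions $\pi^\eps(a,\cdot)$ to boundaries of holomorphic discs.

For $\zeta\in\bar\bbD$, consider the real tangent vectors $X$ to $\cS$ for which the polynomial $\nu\mapsto\theta(\nu)(X)$ is the product of $(\nu-\zeta)(1-\bar\zeta\nu)$ with a polynomial of degree at most $n-2$. They form a subspace of $K_\zeta$ of dimension $m(n-1)$, which depends smoothly on $\zeta\in\bar\bbD$. The lifts
\[
X+c(X)\partial_\zeta+\overline{c(X)}\partial_{\bar\zeta}
\]
span a smooth real distribution $\cR^\eps$. Over $\bbD$ it consists of all real vectors in $\cD^\eps$. So it is involutive, also at the boundary by continuity. Along $|\zeta|=1$ it is tangent to the boundary and contained in $F^\eps$.

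For $\eps=0$, the leaves of $\cR^\eps$ are affine subspaces with $\zeta$ constant. They are complementary to $\cS_0$, because a nonzero polynomial $b+\bar b\nu^n$ has neither a zero in $\bbD$ nor a double zero on the circle. So we get smooth projections $\varrho^\eps$ along $\cR^\eps$ onto $\cS_0\times\bar\bbD$, and they satisfy $\pi^\eps\circ\varrho^\eps=\pi^\eps$ on the boundary. The flows of sections of $\cR^\eps$ preserve $\cD^\eps$. Hence $\Phi^\eps\circ\varrho^\eps$ pulls back the $(1,0)$-forms of $J^\eps$ to forms that annihilate $\cD^\eps$, and in particular $\partial_{\bar\zeta}$.

For $a$ in a small fixed ball and $\eps$ small, $\Phi^\eps\circ\varrho^\eps$ maps $\{a\}\times\bbD$ into $\cW_r$. Therefore
\[
\zeta\mapsto g^\eps\big(\Phi^\eps(\varrho^\eps(a,\zeta))\big)
\]
is a holomorphic disc that is smooth up to the boundary, with boundary values $g^\eps(\pi^\eps(a,\zeta))\in\Sigma_h$. It is $O(\eps)$-close to the disc \eqref{E:model}. By \S\ref{S:int}, its boundary is a solution of $\cE_h$. So the diffeomorphism $g^\eps:\Sigma_0\to\Sigma_h$ takes the solutions of $\cE$ to solutions of $\cE_h$. Both systems have order $n+1$, so it is a local equivalence.
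\end{proof}

\begin{proof}[Proof of Corollary \ref{C:smooth}]
(1) Realize the system as an open subset of $\cE_h$, and approximate $h$ on $|x|\leq2$ by real-analytic functions $h_\nu$ with the same periodicity. By \S\ref{S:int}, the systems $\cE_{h_\nu}$ are real-analytic and Wilczynski-flat, and they converge to $\cE_h$. Transform them by real-analytic approximations of the point transformation that relates $\cE_h$ to the given system.

(2) By \cite{Gro2000,CaDuTo2013}, such a germ is the solution space of a Wilczynski-flat system with $m=2$ and $n=1$. Its null vectors are the vectors in the planes $K_\lambda$ with $\lambda$ real. For $n=1$, the closure of $\Sigma_0$ in $\bbC\bbP^3$ is a standard $\bbR\bbP^3$. So the closure of the submanifold $\Sigma_h$ from Theorem \ref{T:smooth}(2) is an arbitrarily small perturbation of $\bbR\bbP^3$. By \cite{LM2007}, the discs attached to it form a manifold $S^2\times S^2$ with a self-dual Zollfrei structure. The null vectors of this structure are the variations whose normal component vanishes at a point of the boundary. By Theorem \ref{T:smooth}(2), our germ is an open subset of it.
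\end{proof}

\subsection{Remark: Scalar equations in the smooth category}\label{S:remark}
Theorems \ref{T:normal} and \ref{T:generic} include scalar equations, but Theorem \ref{T:smooth} does not. For $m=1$ the relevant discs are Legendrian. They leave the real contact manifold only in directions that come from the contact distribution, so they do not fill a wedge, and Proposition \ref{P:edge} does not apply. We do not know a general solution of the scalar Wilczynski conditions that includes all smooth equations.

\end{document}
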